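\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cx}{\C^\times}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\oU}{\operatorname{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hol}{\operatorname{Hol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of the SYZ Transform of 3d Branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
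Chan and Leung showed that the SYZ construction turns a 3d brane over a toric
stack into a 3d brane over the Gale dual stack. We give a short proof of their
theorem. The moment map on the mirror comes from the vanishing of
$(d+1,0)$-forms in complex dimension $d$, and the map to the dual stack is
handled by one lemma about monomials.
\end{abstract}
\maketitle

\section*{Introduction}

3d mirror symmetry \cite{IS96} pairs the cotangent bundle of a toric stack
$C=[\PP_\Sigma/T_\C]$ with that of its Gale dual
$C^!=[(\C^l\times\check T_\C)/\check T^n_\C]$. Chan and Leung \cite{CL24a}
proposed that, on boundary conditions, this duality is given by the 2d mirror
construction of Strominger, Yau and Zaslow \cite{SYZ96}.

In their terminology, a 3d brane supported on $[Z/G_\C]$ consists of a K\"ahler
manifold, a Hamiltonian action of the compact group $G$ on it, and an
equivariant holomorphic map from it to $Z$. Their main theorem is the following.

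\begin{thm}[Chan--Leung; stated in full as Theorem \ref{main}]
If $\pi:Y\to\PP_\Sigma$ is a 3d brane supported on $C$, then the SYZ mirror
$Y^\vee$ is a 3d brane supported on $C^!$.
\end{thm}

Here $Y^\vee$ parametrizes pairs $(L,E)$, where $L\subset Y$ is special
Lagrangian for a meromorphic volume form $\Omega$ and $E$ is a unitary flat line
bundle on $L$. The torus $\check T^n$ acts by twisting $E$. Two things have to
be proved:
\begin{enumerate}[I)]
\item the action is Hamiltonian, with moment map $-\int_L\log|\pi|\re\Omega$;
\item the disc potentials and the Teleman map form an equivariant holomorphic map
$F:Y^\vee\to\C^l\times\check T_\C$.
\end{enumerate}

\subsubsection*{Explanations for I)}
The proof in \cite{CL24a} differentiates the proposed moment map, integrates by
parts, and reduces the claim to a pointwise identity involving the complex
structure. That identity is a separate lemma, checked in coordinates adapted to
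$L$. We replace these steps by one observation on $Y$ itself. If $f$ is the
pullback by $\pi$ of a character, then $d\log f\wedge\Omega=0$ by type, and the
real part of this equation is
\[
d\bigl(\log|f|\,\re\Omega\bigr)=d\arg f\wedge\im\Omega .
\]
Contract with a deformation of $L$ and integrate over $L$. The two sides become
the two sides of the moment map equation. This is the main simplification.

\subsubsection*{Explanations for II)}
Locally on $Y^\vee$, a loop $\gamma\subset L$ determines a holomorphic monomial,
on which $\check T^n$ acts with weight $\pi_*\gamma$. Each component of $F$ is a
sum of monomials, with $\gamma$ an orbit of a circle in $T$ or the boundary of a
disc. So we only need to compute $\pi_*\gamma$. For orbits this is the
equivariance of $\pi$, and for discs it is the argument principle for $f$.

\subsection*{Organization of the paper}
Section \ref{review} defines the objects in the theorem and discusses earlier
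work. Section \ref{proofs} contains the proof, followed by an example.

\section{Gale duality and SYZ mirrors}\label{review}

\subsection{Tori and Gale duality}
We use the conventions of \cite[\S2]{CL24a}. For a compact torus $T$ with Lie
algebra $\lt$, put $\Lambda_T=\ker(\exp:\lt\to T)$. We identify $\Lambda_T$ with
$H_1(T_\C;\Z)$ by sending $\lambda$ to the loop $\exp(s\lambda)$, $0\le s\le1$.
The dual tori are
\[
\check T=\Hom(\Lambda_T,\oU(1))\ \subset\ \check T_\C=\Hom(\Lambda_T,\Cx).
\]
The Lie algebra of $\check T$ is $\check\lt=i\lt^*$, and the complex bilinear
pairing identifies $\check\lt^*$ with $i\lt$. The map $\log|\cdot|:T_\C\to i\lt$
sends $t\exp(\xi)$ to $\xi$, for $t\in T$ and $\xi\in i\lt$.

Let $\PP_\Sigma$ be a smooth toric variety with dense torus $T^n_\C$ and toric
divisors $H_1,\dots,H_l$. We view the corresponding primitive ray generators as
loops $u_1,\dots,u_l\in\Lambda_{T^n}$. The lattice
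$M=\Hom(\Lambda_{T^n},2\pi i\Z)$ spans $\check\lt^n$. Each $m\in M$ gives a
character $\chi^m(\exp\xi)=e^{\langle m,\xi\rangle}$ of $T^n_\C$, and
\begin{equation}\label{characters}
\log|\chi^m|=\langle m,\log|\cdot|\rangle,\qquad
\int_\lambda d\log\chi^m=\langle m,\lambda\rangle,\qquad
\operatorname{div}\chi^m=\sum_{k=1}^l\frac{\langle m,u_k\rangle}{2\pi i}H_k .
\end{equation}
The first two formulas follow from the definition. For the third, see
\cite[\S3.3]{Ful93}.

Fix a homomorphism $\rho:T\to T^n$, so that $T$ acts on $\PP_\Sigma$. The Gale
dual stack $C^!$ is defined by the following action of $g\in\check T^n_\C$ on
$\C^l\times\check T_\C$:
\begin{equation}\label{gale}
g\cdot(y_1,\dots,y_l,\tau)
=\bigl(g(u_1)y_1,\dots,g(u_l)y_l,\,(g\circ\rho_*)\,\tau\bigr).
\end{equation}

\subsection{The SYZ mirror, a review}\label{syz}
Let $(Y,\omega)$ be a K\"ahler manifold of complex dimension $d$. Suppose that
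$T$ acts on $Y$ by holomorphic isometries, with moment map $\mu:Y\to\lt^*$. Our
sign convention is $\omega(\cdot,\xi^\sharp)=d\langle\mu,\xi\rangle$, where
$\xi^\sharp$ is the vector field generated by $\xi$. Let $\Omega$ be a
$T$-invariant meromorphic $d$-form with no zeros and with polar divisor $D$.

Let $B$ be the set of compact connected Lagrangian submanifolds
$L\subset Y\setminus D$ with $\im\Omega|_L=0$, each oriented by $\re\Omega$. Let
$Y^\vee$ be the set of pairs $(L,E)$, with $L\in B$ and $E$ a unitary flat line
bundle on $L$ up to isomorphism. The statement of the theorem refers to the
following standard structures, due to McLean \cite{McL98} and Hitchin
\cite{Hit97}; see \cite[\S2]{Aur07} for the complement of a
divisor.\footnote{These constructions take place near a given $L$, so $Y$ need not
be compact.}
\begin{enumerate}[(S1)]
\item $B$ is a smooth manifold, whose tangent vectors at $L$ are certain normal
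vector fields $u$ along $L$. Each $L$ has a contractible neighbourhood $U$ with a
chart $x:U\to H^1(L;\R)$ such that $dx(u)=[\iota_u\omega]$ throughout $U$. Here
and below, the (co)homology groups attached to different members of $U$ are
identified by isotopy.
\item Holonomy identifies $Y^\vee|_U$ with $U\times\Hom(H_1(L;\Z),\oU(1))$. A
tangent vector is a pair $(u,\alpha)$ with $\alpha\in H^1(L;\R)$, normalized by
$d\log\hol_\gamma(u,\alpha)=i\int_\gamma\alpha$. The manifold $Y^\vee$ is
K\"ahler. Its complex structure $J^\vee$ is the one for which
$(u,\alpha)\mapsto-[\iota_u\omega]+i\alpha\in H^1(L;\C)$ is complex linear, and
its K\"ahler form is
\[
\omega^\vee\bigl((u,\alpha),(u',\alpha')\bigr)
=\int_L\alpha'\wedge\iota_{u}\im\Omega-\alpha\wedge\iota_{u'}\im\Omega .
\]
\end{enumerate}

In \cite{CL24a}, $L$ is also required to be a $T$-invariant torus. Being a torus
selects some components of $B$, and everything below restricts to those
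components. Invariance is automatic.

\begin{lem}\label{invariant}
Every $L\in B$ is $T$-invariant, and $\mu$ takes a constant value $\mu(L)$ on it.
\end{lem}
\begin{proof}
For $\xi\in\lt$, the path $\exp(t\xi)L$ lies in $B$. Its velocity is zero by
(S1), because $\iota_{\xi^\sharp}\omega=-d\langle\mu,\xi\rangle$ is exact. So $L$
is invariant and $\xi^\sharp$ is tangent to $L$. As $L$ is Lagrangian, it follows
that $d\langle\mu,\xi\rangle|_L=0$.
\end{proof}

For $\lambda\in\Lambda_T$, let $\gamma_\lambda$ be the loop
$s\mapsto\exp(s\lambda)p$ through a point $p\in L$. Its homology class does not
depend on $p$, and $\lambda\mapsto\hol_{\gamma_\lambda}(E)$ is an element
$\hol_T(E)$ of $\check T$. For $\beta\in H_2(Y,L;\Z)$, put
\[
z_\beta(L,E)=\exp\Bigl(-\int_\beta\omega\Bigr)\hol_{\partial\beta}(E),
\]
and let $n_\beta(L)$ be the number of holomorphic discs in the class $\beta$.

\begin{rem}\label{counts}
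As in \cite[Remark 2.5]{CL24a}, the disc counts are taken as given and wall
crossing is left aside. Precisely, we use that $n_\beta(L)$ vanishes unless
$\beta$ contains a holomorphic disc, and that it is locally constant in $L$. The
second property is needed only for the holomorphicity of the potentials. If there
are walls, that assertion is to be read in each chamber.
\end{rem}

\subsection{Related works}
The theorem and the formulas in it are those of \cite[Theorem 2.23]{CL24a}.
There, I) is Proposition 2.18 together with Lemma 2.19, and II) is assembled from
Lemma 2.7 and Propositions 2.10 and 2.20--2.22. We use none of these results, and
we know of no other proof of the theorem. The map to $\check T_\C$ was predicted
by Teleman \cite{Tel14} and has been studied by Floer theory in
\cite{KLZ19,LLL23}. Other aspects of the proposal of Chan and Leung are developed
in \cite{CL24b,LY26}.

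Our tools have the following precedents. Hitchin \cite[\S5]{Hit97} contracts the
identity $\omega\wedge\Omega=0$ with deformations and integrates over $L$, in
order to embed $B$ locally as a Lagrangian submanifold. Our proof of I) applies
that device to $d\log f\wedge\Omega=0$. The calculation which shows that a
monomial is holomorphic is Auroux's \cite[Lemma 2.7]{Aur07}, and \cite{CL24a}
repeats it for the Teleman map. The formula for $\pi_*\partial\beta$ is familiar
for toric fibres \cite{CO06}, and is asserted in the proof of
\cite[Proposition 2.22]{CL24a}. Thus our proof of II) mainly merges known
arguments. It also justifies this formula and the passage to infinite sums, the
latter by the classical convexity argument for Laurent series. Finally, Lemma
\ref{invariant} takes the place of the invariance of weighted harmonic forms
\cite[Lemma 2.3]{CL24a}. Its second assertion is standard
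\cite[Theorem 1]{Gol00}, and its first is analogous to a result of Haskins for
special Lagrangians with boundary, see \cite[Proposition 2.5]{HP06}.

\section{Construction of the mirror 3d brane}\label{proofs}

Throughout this section, $\pi:Y\to\PP_\Sigma$ is a $T$-equivariant holomorphic
map, and $D=D_0+\dots+D_l$ is a sum of effective divisors with $D_j=\pi^*H_j$ for
$j\geq1$. Then $\pi$ maps $Y\setminus D$ into $T^n_\C$, so each $L\in B$ comes
with a homomorphism $\pi_*:H_1(L;\Z)\to\Lambda_{T^n}$. By homotopy invariance,
it is locally constant in $L$.

We will use Cartan's formula in its integrated form. If a compact smooth chain
$c_t$ starts at $c$ with velocity $u$, then for any form $\eta$,
\begin{equation}\label{cartan}
\frac{d}{dt}\Big|_{t=0}\int_{c_t}\eta
=\int_c\iota_ud\eta+\int_{\partial c}\iota_u\eta .
\end{equation}

\subsection{The Hamiltonian action}
Each $g\in\check T^n$ is the holonomy of a unitary flat line bundle $E_g$ on
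$T^n_\C$. Define an action of $\check T^n$ on $Y^\vee$ by
\begin{equation}\label{action}
g\cdot(L,E)=(L,\,E\otimes\pi^*E_g|_L).
\end{equation}
Thus $g$ fixes $L$ and multiplies $\hol_\gamma(E)$ by $g(\pi_*\gamma)$.

\begin{prop}\label{hamiltonian}
The action \eqref{action} preserves $J^\vee$ and $\omega^\vee$, and has the
moment map
\[
\mu^\vee:Y^\vee\to(\check\lt^n)^*,\qquad
\mu^\vee(L,E)=-\int_L\log|\pi|\,\re\Omega .
\]
\end{prop}
\begin{proof}
In the product description (S2), $g$ translates the second factor by the constant
$g\circ\pi_*$. Its differential therefore sends $(u,\alpha)$ to $(u,\alpha)$, and
so preserves $J^\vee$ and $\omega^\vee$. The map $\mu^\vee$ is invariant, since
it does not involve $E$.

It suffices to check the moment map equation for $m\in M$, because $M$ spans
$\check\lt^n$. On $Y\setminus D$ put $f=\chi^m\circ\pi$ and $b=d\arg f$, so that
$d\log f=d\log|f|+ib$. By \eqref{characters}, the element $\exp(tm)$ multiplies
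$\hol_\gamma$ by $e^{t\langle m,\pi_*\gamma\rangle}=\exp(it\int_\gamma b)$, and
we have
\[
m^\sharp=(0,[b]),\qquad
\langle\mu^\vee,m\rangle=-\int_L\log|f|\,\re\Omega .
\]
The forms $d\Omega$ and $d\log f\wedge\Omega$ have type $(d+1,0)$, so they vanish.
Taking the real part of the latter gives
\[
d\bigl(\log|f|\,\re\Omega\bigr)=d\log|f|\wedge\re\Omega=b\wedge\im\Omega .
\]
Now apply \eqref{cartan} to the closed manifold $L$, and use $\im\Omega|_L=0$:
\[
d\langle\mu^\vee,m\rangle(u,\alpha)
=-\int_L\iota_u(b\wedge\im\Omega)
=\int_Lb\wedge\iota_u\im\Omega
=\omega^\vee\bigl((u,\alpha),m^\sharp\bigr).\qedhere
\]
\end{proof}

\subsection{Monomials and their weights}
In this subsection we work over a chart $U\subset B$ as in (S1).

\begin{df}
A \emph{monomial} is a function $z=e^{-a(L)}\hol_\gamma(E)$ on $Y^\vee|_U$, where
$\gamma\in H_1(L;\Z)$ and $a:U\to\R$ satisfies $da(u)=\int_\gamma\iota_u\omega$.
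Its \emph{weight} is $\pi_*\gamma\in\Lambda_{T^n}$.
\end{df}

\begin{lem}\label{monomials}
Let $h=\sum_kc_kz_k$, with $c_k\in\C$, be a series of monomials of weight $w$
that converges absolutely at every point. Then $h$ is holomorphic, and
$h(g\cdot(L,E))=g(w)\,h(L,E)$ for all $g\in\check T^n$.
\end{lem}
\begin{proof}
A monomial $z$ is holomorphic, since
$d\log z(u,\alpha)=\int_\gamma(-\iota_u\omega+i\alpha)$ is complex linear. By
\eqref{action}, $g$ multiplies it by $g(\pi_*\gamma)$. It remains to see that the
convergence is locally uniform. By (S1), $a$ is an affine function of $x$, so
$|z|=e^{-a}$ is convex in $x$. Over a closed simplex in $x(U)$, each $|c_kz_k|$
is therefore bounded by the sum of its values at the vertices. These bounds are
summable by hypothesis.
\end{proof}

\begin{prop}\label{weights}
Let $\lambda\in\Lambda_T$ and $\beta\in H_2(Y,L;\Z)$.
\begin{enumerate}[(1)]
\item $e^{-\langle\mu(L),\lambda\rangle}\hol_{\gamma_\lambda}(E)$ is a monomial
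of weight $\rho_*\lambda$.
\item $z_\beta$ is a monomial of weight $\sum_{k=1}^l(\beta\cdot D_k)\,u_k$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma \ref{invariant}, we may compute $a(L)=\langle\mu(L),\lambda\rangle$
at any point of $L$. Hence $da(u)=\omega(u,\lambda^\sharp)$ at every point of
$L$. The loop $\gamma_\lambda$ has velocity $\lambda^\sharp$, so integrating over
$0\le s\le1$ gives $da(u)=\int_{\gamma_\lambda}\iota_u\omega$. As $\pi$ is
equivariant, $\pi_*\gamma_\lambda=\rho_*\lambda$.

(2) By \eqref{cartan}, the function $a=\int_\beta\omega$ satisfies
$da(u)=\int_{\partial\beta}\iota_u\omega$. For $m\in M$, the argument
principle\footnote{That is, Stokes' theorem on a surface which represents $\beta$
and meets the support of $D$ transversely in smooth points, after removing small
discs around those points.} for the meromorphic function $f=\chi^m\circ\pi$,
together with \eqref{characters}, gives
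\[
\langle m,\pi_*\partial\beta\rangle=\int_{\partial\beta}d\log f
=2\pi i\,(\beta\cdot\operatorname{div}f)
=\sum_{k=1}^l(\beta\cdot D_k)\langle m,u_k\rangle .
\]
Since $m$ is arbitrary, this determines $\pi_*\partial\beta$.
\end{proof}

\subsection{The transform over a toric stack}
We can now state and prove \cite[Theorem 2.23]{CL24a}.

\begin{thm}\label{main}
Let $Y$, $\Omega$, $Y^\vee$ and the counts $n_\beta$ be as in Section \ref{syz}.
Let $\PP_\Sigma$ be a smooth toric variety, with $T$ acting through
$\rho:T\to T^n$. Suppose that
\begin{enumerate}[(a)]
\item $\pi:Y\to\PP_\Sigma$ is holomorphic and $T$-equivariant;
\item $D=\sum_{j=0}^lD_j$ is a sum of effective divisors, with $D_j=\pi^*H_j$ for
$j\geq1$;
\item $W=\sum_{\beta\cdot D=1}n_\beta(L)z_\beta$ converges absolutely at each
point of $Y^\vee$.
\end{enumerate}
For $0\le j\le l$ put
$W_j=\sum_{\beta\cdot D=\beta\cdot D_j=1}n_\beta(L)z_\beta$. Then:
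\begin{enumerate}[(i)]
\item the Teleman map $\pi^\vee:Y^\vee\to\check T_\C$, given by
$\pi^\vee(L,E)=\exp(-\mu(L))\hol_T(E)$, is holomorphic;
\item the action \eqref{action} of $\check T^n$ on $Y^\vee$ is holomorphic and
Hamiltonian, with moment map $\mu^\vee(L,E)=-\int_L\log|\pi|\,\re\Omega$;
\item $W=\sum_{j=0}^lW_j$, the function $W_0$ is holomorphic and
$\check T^n$-invariant, and
\[
F=(W_1,\dots,W_l,\pi^\vee):Y^\vee\to\C^l\times\check T_\C
\]
is holomorphic and $\check T^n$-equivariant for the action \eqref{gale}.
\end{enumerate}
In particular, $F$ makes $Y^\vee$ a 3d brane supported on $C^!$.
\end{thm}
\begin{proof}
Part (ii) is Proposition \ref{hamiltonian}.

The value of $\pi^\vee$ on $\lambda\in\Lambda_T$ is the monomial of Proposition
\ref{weights}(1). So Lemma \ref{monomials} gives (i), and shows that $g$
multiplies $\pi^\vee$ by $g\circ\rho_*$.

Suppose that $\beta\cdot D=1$ and $n_\beta(L)\neq0$. Then $\beta$ contains a
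holomorphic disc with boundary outside $D$, so the integers
$\beta\cdot D_0,\dots,\beta\cdot D_l$ are nonnegative. Their sum is $1$, so one
of them is $1$ and the others are $0$. Hence $W=\sum_jW_j$. By Proposition
\ref{weights}(2), $W_0$ is locally a series of monomials of weight $0$, and $W_j$
for $j\ge1$ is locally a series of monomials of weight $u_j$. Lemma
\ref{monomials} now gives (iii).
\end{proof}

\begin{rem}
The proof uses neither that $L$ is a torus nor the further condition on
$\pi(D_0)$ imposed in \cite{CL24a}.
\end{rem}

\begin{exmp}
We check the signs in the simplest case. Take the identity map of
$Y=\PP_\Sigma=\C$, with the standard K\"ahler form, the standard action of
$T=T^1=S^1$, and $\Omega=dz/(2\pi iz)$. A point of $Y^\vee$ is a circle $|z|=r$
together with a holonomy $e^{i\varphi}$. Normalizing $\mu(0)=0$, we find
\[
W_1=\pi^\vee=e^{-\pi r^2+i\varphi},\qquad
\omega^\vee=-\frac{1}{2\pi}\,d\log r\wedge d\varphi,\qquad
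\mu^\vee=-\log r .
\]
For $\chi^m=z$ we have $m^\sharp=2\pi\,\partial_\varphi$, and indeed
$\omega^\vee(\cdot,m^\sharp)=-d\log r$.
\end{exmp}

\end{document}
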